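\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\Arc}{\mathcal{A}rc}
\newcommand{\Fill}{\mathcal{A}rc_{\#}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[Arc gluing and Hochschild co-chains]{Arc gluing and the Hochschild co-chains of a Frobenius algebra: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of Kaufmann's two theorems on the operations of moduli space and of Sullivan diagrams on the Hochschild co-chains of a Frobenius algebra. For Sullivan diagrams we exhibit the Hochschild complex as a quotient of the cellular chains of a space on which the diagrams act by gluing. The dg--PROP action is then inherited from that space. For moduli space we obtain the cyclic dg operad by pushing chains forward along a proper map. This requires subdividing the ribbon graph cells, whose compositions we show to be infinite sums in general.
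\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

A surface with arcs defines an operation on the Hochschild co-chains of a Frobenius algebra. One replaces each arc by parallel copies, cuts along them, places tensor factors on the pieces of the boundary and takes a trace on each face. In \cite{K1,K2} Kaufmann used this recipe to extend the cyclic Deligne conjecture to moduli space and to Sullivan diagrams. The difficulty is to show that the operations compose correctly and, for Sullivan diagrams, that they respect the differentials. The purpose of this paper is to derive these properties from the functoriality of chains.

Let $A$ be a Frobenius algebra. Let $(D,d,\int)$ be a unital dg algebra with a cyclic trace that vanishes on boundaries and makes $H=H(D,d)$ a Frobenius algebra. For $n\ge1$ let $M_g(n)$ be the moduli space of genus $g$ curves with $n+1$ marked points and a non-zero tangent vector at each.

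\begin{introthm}\label{A}
\begin{enumerate}
\item Gluing weighted arc families makes the spaces $M_g(n)$ a rational cyclic operad.
\item This gluing induces a cyclic dg operad structure on a cell model $\cO$ which computes the cohomology of the $M_g(n)$.
\item The cells of $\cO$ operate on $CH^*(A,A)$ by correlators $Y$. If $P\circ_iQ=\sum\pm R$ in $\cO$, then $Y(P)\circ_iY(Q)=\sum Y(R)$ modulo lower filtration.
\item The correlators for $H$ lift to the tensor algebra of $D$, and the lifts satisfy the same relations on co-cycles.
\end{enumerate}
\end{introthm}

\begin{introthm}\label{B}
The CW complexes $K(n,m)$ of weighted Sullivan diagrams form a topological quasi--PROP. Their cellular chains, which are freely generated by the Sullivan diagrams, form a dg--PROP. It has a dg action on the normalized Hochschild co-chains of $A$, so that $H_*(K)$ acts on $HH^*(A,A)$. The BV operator acts as the transpose of Connes' operator $B$. The action for $H$ is induced by correlation functions on the tensor algebra of $D$ which are operadic on co-cycles.
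\end{introthm}

These are Theorems A and B of \cite{K2}. Two points about Theorem \ref{A} need to be made at the outset. First, (3) is an action in the sense of \cite[Introduction and \S3.2]{K2}. It takes values in an associated graded, the orientation signs of the cells are transferred to the operator side by convention, and no compatibility with the Hochschild differential is asserted. Second, our cell model differs from that of \cite{K2}: we subdivide the ribbon graph cells and keep the ratios of the boundary lengths bounded. Some change is necessary, because the composite of two undivided cells can contain one cell infinitely often (Proposition \ref{diverge}). When one of the two cells has no arc returning to the glued boundary, our formulas also apply to the undivided cells.

The proofs in \cite{K1,K2} construct compositions on open cells, on angle marked graphs and on partitioned graphs, compare them, and treat the Hochschild differential case by case. The commutativity assumed there for Theorem \ref{B} was removed in \cite{K3}. Tradler and Zeinalian \cite{TZ} obtained an action of chord diagrams from explicit combinatorial formulas; see also \cite{Ab}. Wahl and Westerland \cite{WW} deduce it from a general theorem on Hochschild complexes of functors, using black and white graphs and bar constructions. The moduli space actions of \cite{Co,KS,WW,BSZ} distinguish inputs from outputs and are different from the cyclic one in Theorem \ref{A}.

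Our proof of Theorem \ref{B} has three steps. Gluing of diagrams is a cellular map which is associative up to a homotopy through cellular maps. Diagrams decorated by elements of $A$ map simplicially onto the Hochschild complex. Finally, gluing descends along this surjection. There are no terms to cancel and no signs to compare.

Several ingredients are borrowed. The correlators, the rescaling homotopy and the use of cutting to invert gluing are Kaufmann's \cite{K0,K1,K2}. The evaluation of faces by an open field theory appears in \cite{WW,K3}. The relation between diagrams and Hochschild complexes of open cobordisms is central to \cite{WW}, the work closest to \S\ref{action}. The density argument in \S\ref{moduli} adapts Keane's argument for interval exchanges \cite{Ke}. Apart from standard topology, we quote three results: Theorems \ref{otft}, \ref{klp} and \ref{strebel}. Only the first is needed for Theorem \ref{B}, and it is elementary for commutative $A$.

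The paper is organized as follows. In \S\ref{corr} we recall the correlators of surfaces. In \S\ref{diagrams} we glue Sullivan diagrams, and in \S\ref{action} we prove Theorem \ref{B}. Theorem \ref{A} is proved in \S\ref{moduli}. In \S\ref{remarks} we discuss the undivided cells.

\section*{Conventions}

We work over a field $k$ of any characteristic. A Frobenius algebra is a finite dimensional unital associative algebra with a trace $\int$ such that $\int ab$ is a non-degenerate symmetric pairing. It may be $\mathbb Z/2$-graded with even trace, as in \cite{K3}. Tensor products are indexed by sets, with the Koszul rule applied separately to parity and to chain degree.

Surfaces are compact and oriented. Surfaces with extra data are taken up to orientation preserving homeomorphism respecting the data. A system of arcs cuts a surface into \emph{faces} and its boundary into \emph{angles}. A \emph{rational} operad has compositions defined on open dense sets, and a \emph{quasi--PROP} is associative up to homotopy. Section numbers of \cite{K2} refer to the arXiv version.

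\section{Correlators of surfaces}\label{corr}

\subsection{Brief review}
Let $C=\sum C'\otimes C''\in A\otimes A$ be the Casimir element of the pairing. We use the classification of open topological field theories in the following form.

\begin{thm}[{\cite[Corollary 4.5]{LP}}]\label{otft}
To each surface $S$ without closed components, with a finite set $V\subset\partial S$ of marked points, one can assign a linear form $Z(S):A^{\otimes V}\to k$ such that:
\begin{enumerate}
\item $Z$ is invariant under homeomorphisms and multiplicative under disjoint unions;
\item a disc gives $\int a_1\cdots a_p$, with the factors in boundary order;
\item gluing small intervals around two marked points contracts the corresponding arguments with $C$.
\end{enumerate}
\end{thm}

For commutative $A$ and connected $S$ one takes $Z(S)=\int a_1\cdots a_p\,e^{1-\chi(S)}$ with $e=\sum C'C''$, as in \cite{K2}. The three properties are then immediate.

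Using the pairing, we may turn any of the arguments of $Z(S)$ into values. Then (3) says that gluing corresponds to composition.

\subsection{Hochschild complexes}
The spaces $A^{\otimes p+1}$ form a simplicial vector space. The face $d_s$ multiplies $a_s$ by $a_{s+1}$, where $a_{p+1}=a_0$, and the $s$-th degeneracy inserts $1$ after $a_s$. Its normalized complex is $\overline{CH}_*$. Sending $f$ to the form $\int a_0f(a_1,\dots,a_p)$ identifies the normalized co-chain complex $\overline{CH}^*(A,A)$ with the dual of $\overline{CH}_*$ \cite{Lo}. The pairing also identifies $CH^*(A,A)$ linearly with $T=\bigoplus_{p\ge0}A^{\otimes p+1}$.

\subsection{Lifting to co-cycles}
Choose a lift $\widetilde C\in\ker d\otimes\ker d$ of the Casimir element of $H$. For each $S$ choose arcs which cut it into discs. Define $\widetilde Z(S):D^{\otimes V}\to k$ by placing $\widetilde C$ on the cuts and using $\int a_1\cdots a_p$ on the discs.

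\begin{lem}\label{lift}
On co-cycles $\widetilde Z(S)$ does not depend on the choices. Every identity between correlators of $H$ that is formed from sums and contractions with $C$ holds for the lifts on co-cycles, with $\widetilde C$ in place of $C$.
\end{lem}

\begin{proof}
For co-cycles we have $\int z_1\cdots z_p=\int[z_1]\cdots[z_p]$, and $\widetilde C$ projects to $C$. So each lifted expression equals the original one evaluated on the cohomology classes.
\end{proof}

\section{Sullivan diagrams and their gluing}\label{diagrams}

\subsection{Diagrams}

\begin{df}
A \emph{diagram} with $n$ inputs and $r$ beads is a surface with the following data.
\begin{itemize}
\item There are $n$ numbered boundary circles, the \emph{inputs}, each with a base point. The other circles are \emph{outputs}, and every component has an output.
\item There are $r$ numbered points, the \emph{beads}, on the outputs, with at least one on each output.
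\item There are finitely many disjoint arcs from inputs to outputs, avoiding base points and beads. Every input meets an arc. Parallel arcs are allowed.
\end{itemize}
\end{df}

Outputs carry the boundary orientation and inputs the opposite one. At an input with $p+1$ arcs, number the arcs and the angles from $0$ to $p$. Angle $0$ contains the base point, and arc $s$ follows angle $s$. The angles $1,\dots,p$ are called \emph{inner}.

Deleting and doubling arcs makes the diagrams an $n$-fold simplicial set, with one direction for each input. Let $X_r(n)$ be its realization. A point of $X_r(n)$ is a diagram with non-negative weights on its arcs, of total $1$ at each input. Arcs of weight $0$ may be deleted, and two arcs bounding a rectangle without base points or beads may be merged.

Thus $X_r(n)$ is a CW complex. Each non-degenerate diagram $\xi$ gives a cell $\Delta_\xi=\prod_i\Delta^{p_i}$, whose dimension is the number of inner input angles. The cellular complex $C_*(X_r(n))$ is the total normalized complex of the multisimplicial set.

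Let $K(n,m)\subset X_m(n)$ be the union of those components in which each output has exactly one bead. The bead serves as base point and numbers the output. The cells of $K(n,m)$ are the \emph{Sullivan diagrams}. This is the complex $\overline{\Arc}^{\,i\leftrightarrow o}_1$ of \cite{K1,K2}, except that we also allow components without inputs. The version with projective weights used there is its product with an open simplex, which records the totals at the inputs.

\subsection{Gluing}
Let $y\in K(n,m)$, and let $\ell_j(y)\ge0$ be its total weight at output $j$. Let $x$ be a diagram with $m$ inputs and $r$ beads, weighted so that its total at input $j$ is $\ell_j(y)$. Thicken all arcs to bands of the given widths. For each $j$ attach output $j$ of $y$ to input $j$ of $x$, matching base points and the width parameter. We call the glued circles \emph{seams}. Splitting the bands along each other's edges, and forgetting the base points of the seams, gives a point $y\cup x\in X_r(n)$.

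In coordinates, let $y$ and $x$ be weightings of $\eta$ and $\xi$. On seam $j$ the bands of $\eta$ are separated by points $u_{j1}\le\dots\le u_{jq_j}$ of $[0,\ell_j(y)]$, and those of $\xi$ by points $v_{j1}\le\dots\le v_{jp_j}$. A \emph{shuffle} $\sigma$ is an interleaving of these two lists for each $j$.

Let $\eta_\sigma$ be $\eta$ with an arc doubled for each $v$ that $\sigma$ places in it. Likewise let $\xi_\sigma$ be $\xi$ with an arc doubled for each $u$. Both have $p_j+q_j+1$ arcs at seam $j$, and we join these in order to get a diagram $\eta_\sigma*\xi_\sigma$. If no arc of $\eta$ meets output $j$, there is nothing to shuffle there, and $*$ deletes the arcs of $\xi$ at input $j$.

On the closed set where the points are ordered as $\sigma$ prescribes, $y\cup x$ is $\eta_\sigma*\xi_\sigma$ weighted by the differences of consecutive points. Hence $y\cup x$ is continuous in $(y,x)$. Since $\eta_\sigma$ has at most $\sum p_j$ more arcs than $\eta$,
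\begin{equation}\label{skeleton}
y\cup x\ \text{ lies in the skeleton of dimension }\dim\Delta_\eta+\dim\Delta_\xi .
\end{equation}

For $x\in X_r(m)$ let $\ell(y)x$ be $x$ with the weights at input $j$ multiplied by $\ell_j(y)$. We obtain a cellular map
\[
K(n,m)\times X_r(m)\to X_r(n),\qquad y\cdot x=y\cup\ell(y)x .
\]

\begin{prop}\label{prop}
The maps $(z\cdot y)\cdot x$ and $z\cdot(y\cdot x)$ are homotopic through cellular maps. Hence $K$ is a quasi--PROP, $C_*(K)$ is a dg--PROP, and $C_*(K)$ acts associatively by chain maps on the complexes $C_*(X_r(m))$.
\end{prop}

\begin{proof}
The operation $\cup$ is associative, because it just concatenates the leaves of the bands. Put $y'=\ell(z)y$. Then
\[
(z\cdot y)\cdot x=z\cup y'\cup x^0,\qquad z\cdot(y\cdot x)=z\cup y'\cup x^1 .
\]
Here $x^0=\ell(y')x$. To get $x^1$, take $\ell(y)x$ and stretch by $\ell_i(z)$ each part of a band that continues into a band of $y$ from input $i$. Both are weightings of the diagram of $x$. They have the same totals at the inputs and depend continuously on $(z,y,x)$. So
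\[
(z\cdot y)\cup\big((1-\tau)x^0+\tau x^1\big),\qquad 0\le\tau\le1,
\]
is a homotopy, and each stage is cellular by \eqref{skeleton}. The two ends therefore induce the same map on cellular chains.

The remaining axioms hold strictly. The monoidal product is disjoint union, the symmetric groups renumber the boundary circles, and the unit is the cylinder with one arc.
\end{proof}

\subsection{The formula on cells}
The inner input angles of $\eta_\sigma*\xi_\sigma$ are those of $\eta$, together with one for each $v_{js}$, that is, for each inner input angle of $\xi$. List those of $\eta$ first and those of $\xi$ second. Let $\sgn(\sigma)$ be the sign of the permutation that sorts this list into its order along the inputs of $\eta_\sigma*\xi_\sigma$. It depends only on $\eta$, $\sigma$ and the numbers $p_j$.

\begin{lem}\label{cells}
In cellular chains $\eta\cdot\xi=\sum_\sigma\sgn(\sigma)\,\eta_\sigma*\xi_\sigma$. The sum is understood to be empty if some output $j$ of $\eta$ meets no arc and $p_j>0$.
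\end{lem}

\begin{proof}
In the exceptional case the image lies in a lower skeleton. Otherwise consider the region of $\Delta_\eta\times\Delta_\xi$ belonging to $\sigma$. Its interior maps homeomorphically onto the positive weightings of $\eta_\sigma*\xi_\sigma$; the inverse adds up weights and divides by the $\ell_j$. Its boundary maps to weightings with a zero.

Use the positions of the inner input angles as coordinates. They give the standard orientation up to a factor $(-1)^{\dim}$, which is the same on both sides. An angle of $\eta$ keeps its position. An angle of $\xi$ at position $t$ on input $j$ moves to $\ell_j(y)t$ plus a function of $y$. So the Jacobian is triangular with positive diagonal, up to the sorting permutation.
\end{proof}

\section{The dg action on the Hochschild co-chains}\label{action}

\subsection{The Hochschild complex as a quotient}
Cut a diagram $\xi$ along its arcs. Mark the beads and one point in each input angle. Reading the beads as arguments and the input angles as values, $Z$ gives a map
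\[
\ev(\xi):A^{\otimes r}\longrightarrow\bigotimes_{i=1}^nA^{\otimes p_i+1}.
\]

\begin{lem}\label{ev}
The map $\ev$ commutes with faces and degeneracies. It induces a surjective chain map
\[
\ev:\ \bigoplus_r C_*(X_r(n))\otimes A^{\otimes r}\longrightarrow\overline{CH}_*^{\,\otimes n}.
\]
\end{lem}

\begin{proof}
Doubling an arc adds a disc whose only marked point is the new input angle. The value of this disc is $1$.

Multiplying the values at the two angles next to arc $s$ amounts to attaching a disc with three marked points to these angles. This closes the cut along arc $s$ at its input end. The result is the cut surface of $d_s\xi$ with a slit running in from an unmarked point of its boundary. Such a slit does not change the homeomorphism type, so $d_s\ev(\xi)=\ev(d_s\xi)$.

For surjectivity take $n$ cylinders, the $i$-th with $p_i+1$ straight arcs and one bead in each face. For this diagram $\ev$ is the identity.
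\end{proof}

\subsection{The operations}
Let $\eta'$ be a possibly degenerate Sullivan diagram. Cut it along its arcs and mark one point in every angle, counting an output without arcs as one angle. Let $Z(\eta')$ be the resulting map from the output angles to the input angles. For a cell $\eta$ of $K(n,m)$ define, on $\bigotimes_jA^{\otimes p_j+1}$,
\begin{equation}\label{rho}
\rho(\eta)=\sum_\sigma\sgn(\sigma)\,Z(\eta_\sigma)\circ s_\sigma .
\end{equation}
The sum is as in Lemma \ref{cells}, and $s_\sigma$ is the iterated degeneracy with $\xi_\sigma=s_\sigma\xi$. In words: multiply the arcs of $\eta$ in all ways, put $a_{j0}$ at the base point of output $j$, put $a_{j1},\dots,a_{jp_j}$ into the new angles, and put $1$ into the remaining ones. This is the correlator of \cite{K2}.

Each $a_{js}$ with $s\ge1$ lies in a rectangle, which carries it unchanged to an inner input angle. So $\rho(\eta)$ preserves degenerate tensors and defines a map $\overline{CH}_*^{\,\otimes m}\to\overline{CH}_*^{\,\otimes n}$.

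\begin{lem}\label{descend}
For all $\mu\in\bigoplus_rC_*(X_r(m))\otimes A^{\otimes r}$ we have $\ev(\eta\cdot\mu)=\rho(\eta)\ev(\mu)$.
\end{lem}

\begin{proof}
The cut surface of $\eta_\sigma*\xi_\sigma$ is obtained from those of $\eta_\sigma$ and $\xi_\sigma$ by gluing corresponding angles on the seams. At an output of $\eta$ without arcs, this gluing leaves a slit along the one deleted arc of $\xi$, which is harmless as before. By Theorem \ref{otft}(3) and Lemma \ref{ev},
\[
\ev(\eta_\sigma*\xi_\sigma)=Z(\eta_\sigma)\,\ev(\xi_\sigma)=Z(\eta_\sigma)\,s_\sigma\,\ev(\xi).
\]
Now sum over $\sigma$ using Lemma \ref{cells}.
\end{proof}

\subsection{Proof of Theorem \ref{B}}
The PROP structures are those of Proposition \ref{prop}. By Lemma \ref{ev}, every element of $\overline{CH}_*^{\,\otimes m}$ has the form $c=\ev(\mu)$. By Lemma \ref{descend},
\begin{align*}
\rho(\zeta\cdot\eta)c&=\ev(\zeta\cdot\eta\cdot\mu)=\rho(\zeta)\rho(\eta)c,\\
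\partial\big(\rho(\eta)c\big)&=\ev\big(\partial\eta\cdot\mu+(-1)^{|\eta|}\eta\cdot\partial\mu\big)
=\rho(\partial\eta)c+(-1)^{|\eta|}\rho(\eta)\,\partial c .
\end{align*}
Units, disjoint unions and renumberings descend in the same way, since $\ev$ respects them. The complexes are finite dimensional in each degree. Transposing therefore gives a dg--PROP action
\[
C_*(K(n,m))\otimes\overline{CH}^*(A,A)^{\otimes n}\longrightarrow\overline{CH}^*(A,A)^{\otimes m},
\]
and by the K\"unneth theorem an action of $H_*(K)$ on $HH^*(A,A)$.

The cylinder component of $K(1,1)$ is a circle, and its $1$-cell $\delta$ is the BV operator. This diagram has two arcs, with the base point in one face and the bead in the other. A shuffle places $a_1,\dots,a_{s-1}$ in one band and $a_s,\dots,a_p$ in the other. The inserted unit arrives at the base point of the input. Hence
\[
\rho(\delta)(a_0\otimes\dots\otimes a_p)=\sum_{s=1}^{p+1}(-1)^{ps}\,1\otimes a_s\otimes\dots\otimes a_p\otimes a_0\otimes\dots\otimes a_{s-1},
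\]
which is Connes' operator $B$ on the normalized complex.

Finally take $A=H$, and choose an even co-cycle $u$ with $\int u=1$. Let $\pi$ apply $a\mapsto a-(\int a)u$ to all tensor factors but the first. On $T$ this is a projection onto the normalized co-chains. The transposes of the $\rho(\eta)$ preserve normalized co-chains. So the correlators $\langle\pi^{\otimes n}f,\rho(\eta)c\rangle$ compose by contraction with Casimir elements on all of $T$. Lemma \ref{lift} lifts them to $D$. \qed

\section{The action of moduli space}\label{moduli}

\subsection{Brief review}
Surfaces are now connected, with based boundary circles numbered $0,\dots,n$, where $n\ge1$. An \emph{arc family} is a set of disjoint arcs which avoid the base points. No arc may cut off a disc, and no two may bound a rectangle without base points. Arcs may join any two boundary circles, or a circle to itself.

The projectively weighted arc families of a given genus form a finite CW complex. Write $\ell_j$ for the total weight at boundary $j$, and let $\Arc(n)$ be the locus where all $\ell_j$ are positive. In each genus the map $\ell=[\ell_0:\dots:\ell_n]$ from $\Arc(n)$ to the open simplex $\mathring\Delta^n$ is proper.

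\begin{thm}[\cite{KLP}]\label{klp}
The spaces $\Arc(n)$ form a cyclic topological operad. To form $x\circ_iy$, scale so that $\ell_i(x)=\ell_0(y)$, glue the bands along this seam, and discard the leaves that do not reach the remaining boundary. The other leaves form finitely many bands.
\end{thm}

A family \emph{fills} if all its faces are discs. The filling families form an open subset $\Fill$. Let $N_g(n)$ be the moduli space of curves with a tangent ray at each of $n+1$ marked points. It is an oriented manifold, homotopy equivalent to $M_g(n)$.

The dual of a filling family is a metric ribbon graph with a point on each boundary cycle, and these points specify tangent rays. The ribbon graph description of moduli space thus reads as follows.

\begin{thm}[\cite{St,Ha,Ko}]\label{strebel}
For $(g,n)\neq(0,1)$ the genus $g$ part of $\Fill(n)$ is homeomorphic to $N_g(n)\times\mathring\Delta^n$, with second projection $\ell$. Its product with $\R_{>0}$ is homeomorphic to $M_g(n)$.
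\end{thm}

For the annulus one has directly $\Fill=N_0(1)=S^1$ and $M_0(1)=S^1\times\R_{>0}$.

\subsection{The rational operad}
Let $U$ be the open set of pairs $(x,y)$ for which $x\circ_iy$ fills.

\begin{lem}\label{dense}
The set $U$ is contained in $\Fill\times\Fill$. If $x$ and $y$ fill, and $y_\theta$ is obtained by moving the $0$-th base point of $y$ a distance $\theta$, then $(x,y_\theta)\in U$ for all but countably many $\theta$.
\end{lem}

\begin{proof}
A family fails to fill exactly when it misses some closed curve that is not null-homotopic. Such a curve for $x$ or $y$ is also one for $x\circ_iy$. This proves the first claim.

For the second, identify the seam with $\R/L\mathbb Z$, so that the bands of $y$ are shifted by $\theta$. Call the endpoints of bands on the seam \emph{breaks}. A \emph{connection} is a leaf segment, possibly of length zero, which leaves a break of one side, moves into the other side, and ends at a break of the side it is about to enter.

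A band of $x$ with both ends on the seam acts by a reflection $t\mapsto a-t$, and such a band of $y$ by $t\mapsto b+2\theta-t$. A connection crossing $r-1$ bands therefore forces $r\theta$ into the countable group generated by $L$, the constants $a,b$ and the unshifted breaks. So for all but countably many $\theta$ there is no connection.

Fix such a $\theta$. The bands of the composite cover a non-empty finite union of intervals of the seam. Suppose that this union has an endpoint. The leaves just on one side of it reach the boundary, and those just on the other side do not. So the leaf through the endpoint meets a break in both directions, which gives a connection. Hence the bands cover the seam.

The leaf issuing from any break now runs to the boundary without meeting another break. If we split the bands along these leaves, each face is a face of $x$ or $y$ with strips attached at their ends. It is therefore a disc.
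\end{proof}

Thus $U$ is open and dense in $\Fill\times\Fill$. If an iterated composite fills, then so do all its partial composites. Its domain of definition is therefore independent of the bracketing, and it is dense because one can perturb at one seam after another. The axioms are inherited from $\Arc$. Multiplying the $\R_{>0}$ coordinates extends the structure to the $M_g(n)$, and Theorem \ref{A}(1) follows.

\begin{lem}\label{linear}
On $U$ no leaf is discarded, and the gluing is locally piecewise linear in the weights, with rational coefficients.
\end{lem}

\begin{proof}
In the universal cover the lifts of the seam are separating lines. A band with both ends on the seam joins two different lifts, since its arc cuts off no disc. So a leaf never returns to a lift it has left. A discarded leaf would therefore leave every compact set. This is impossible, because it is confined to a face of the composite, which lifts to a compact polygon. It also follows that the number of times an arc of the composite crosses the seam depends only on its homotopy class.

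The bands of the composite persist under small changes of $(x,y)$. Any new arc is thus one of the finitely many diagonals of its faces. Hence only finitely many itineraries of leaves occur nearby. The leaves with a given itinerary form an intersection of intervals whose endpoints are integral linear forms in the weights.
\end{proof}

\subsection{The cell operad}
For a filling family $\alpha$ let $\dot\alpha$ be its open simplex of weightings. Group the arcs of $\alpha$ into \emph{classes}, two arcs being in the same class if they become parallel when the base points are forgotten.

\begin{df}
A \emph{cell} is a non-empty subset of some $\dot\alpha$, defined by finitely many homogeneous integral linear equations and strict inequalities in the total weights of the classes. A set is \emph{bounded} if it is relatively compact in $\Arc$. We let $\cO_d(n)$ be the space of linear combinations of oriented $d$-cells that are locally finite in $\Fill(n)$ and have bounded support. These are taken modulo subdivision, and reversing an orientation changes the sign.
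\end{df}

The boundary of a cell in $\Fill$ is a finite union of cells, so $\cO(n)$ is a chain complex.

\begin{lem}\label{homology}
The genus $g$ part of $\cO(n)$ has $H_d\cong H^{\nu-d}(M_g(n))$, where $\nu=\dim N_g(n)$.
\end{lem}

\begin{proof}
This is clear for the annulus. Otherwise write $N=N_g(n)$, and let $E\subset\mathring\Delta^n$ be a compact convex rational polytope. Forgetting base points is a proper map to a rational polyhedral space. Pulling back rational triangulations of that space gives locally finite CW decompositions of $\Fill\cap\ell^{-1}(E)\cong N\times E$ into cells. Every locally finite family of cells over $E$ is refined by one of them.

The chains supported over $E$ are thus a direct limit of locally finite cellular chain complexes of $N\times E$. They compute the Borel--Moore homology
\[
H_d^{BM}(N\times E)=H_d^{BM}(N)=H^{\nu-d}(N).
\]
Now let $E$ exhaust $\mathring\Delta^n$.
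\end{proof}

Call $\alpha$ \emph{twisted} at a boundary if the face containing that base point has just two angles and no other base point. For cells $P\subset\dot\alpha$ and $Q\subset\dot\beta$, we regard $P\times Q$ as the projectivization of the cone of pairs of weightings with $\ell_i(x)=\ell_0(y)$.

\begin{lem}\label{pieces}
If $\alpha$ and $\beta$ are both twisted at the seam, then gluing lowers the dimension everywhere on $(P\times Q)\cap U$. Otherwise $(P\times Q)\cap U$ is a disjoint union of \emph{pieces}, locally finite in $U$. Each piece is mapped onto a cell by a linear bijection of cones which is also bijective on integral points.
\end{lem}

\begin{proof}
In the first case, move the base point along the seam. This transfers weight within one class of $\alpha$ and within one class of $\beta$. So it preserves $P\times Q$, and it does not change the composite.

In the second case let $(x,y)\in U$ have composite family $\gamma$. The base point of the seam cannot lie inside a band of $\gamma$. If it did, the seam would cut that band into rectangles, and both $\alpha$ and $\beta$ would be twisted. So it lies in a face of $\gamma$.

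Keep $\gamma$, the seam and its base point fixed. Give $\gamma$ arbitrary positive weights and cut along the seam. This maps $\dot\gamma$ into $\dot\alpha\times\dot\beta$, and each new weight is a sum of weights of $\gamma$. The image contains $(x,y)$, since no leaf was discarded. We call it a piece of $\dot\alpha\times\dot\beta$. Gluing is inverse to this map, and both maps preserve integrality. Two pieces are equal or disjoint, and they are locally finite by the proof of Lemma \ref{linear}.

Arcs in the same class of $\gamma$ cross the seam in the same way. Hence the class totals of $x$ and $y$ are integral linear forms in those of $\gamma$. The conditions defining $P\times Q$ therefore cut out a cell in $\dot\gamma$, or the empty set.
\end{proof}

\begin{prop}\label{operad}
Gluing makes $\cO$ a cyclic dg operad. For bounded cells $P$ and $Q$,
\begin{equation}\label{compose}
P\circ_iQ=\sum\pm R,
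\end{equation}
where $R$ runs over the images of the pieces that are open in $P\times Q$ and $\pm$ compares orientations. The sum is empty in the doubly twisted case.
\end{prop}

\begin{proof}
Let $E,E'\subset\Arc$ be compact. The gluing $E\times E'\to\Arc$ is continuous, hence proper with bounded image. Its restriction $(E\times E')\cap U\to\Fill$ to the preimage of an open set is again proper.

Locally finite polyhedral chains can be restricted to open sets and pushed forward along proper piecewise linear maps. These two operations are functorial chain maps and commute with each other. Define $c\circ_ic'$ by restricting $c\times c'$ to $U$ and pushing forward, which Lemma \ref{linear} allows. Lemma \ref{pieces} gives \eqref{compose} and shows that the result lies in $\cO$.

Both bracketings of a triple composite are the push-forward of $c\times c'\times c''$ from the open set where that composite fills. So they agree. The unit and equivariance axioms come from those of $\Arc$.
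\end{proof}

Together with Lemma \ref{homology}, this proves Theorem \ref{A}(2).

\subsection{Discretization and correlators}
A \emph{strand system} is a set of disjoint arcs and closed curves which meets every boundary circle, avoids the base points, and has at least two angles in each disc face. Let $\ell_j$ be the number of its endpoints on boundary $j$. Two systems with $\ell_i(w)=\ell_0(w')$ are glued by joining their strands, and no strand is erased. Otherwise their composite is $0$.

A disc face of a composite is a tree of disc faces glued along angles. So the composite is again a strand system, and it can fill only if both factors do. Replacing an arc of weight $m$ by $m$ parallel strands identifies the integrally weighted filling families with the filling strand systems.

Let $\cS(n)$ consist of the formal sums of strand systems which have, for each $j$ and $m$, only finitely many terms with $\ell_j=m$. This is a cyclic operad under gluing.

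For a strand system $w$, cut along the strands and mark a point in each angle. Then $Z$ gives a form $Y(w)$ on $\bigotimes_jA^{\otimes\ell_j}$, which we extend by zero to $T^{\otimes n+1}$. Give $T$ the pairing $\prod_s\int a_sb_{-s}$ on tensors of equal length, with indices modulo that length. By Theorem \ref{otft}(3),
\begin{equation}\label{strands}
Y(w\circ_iw')=Y(w)\circ_iY(w'),
\end{equation}
where the right side is the contraction with the Casimir element of this pairing. By the finiteness condition, each element of $\cS(n)$ defines a map $T^{\otimes n}\to T$. Thus $T=CH^*(A,A)$ is an algebra over the cyclic operad $\cS$.

Let $F_d\cS$ consist of the sums whose filling terms lie, projectively, in a bounded and locally finite union of rational polytopes of dimension at most $d$. Filling terms of a composite come only from pairs in $U$. Hence Lemma \ref{linear} and properness give $F_d\circ_iF_e\subset F_{d+e}$. We filter the operations on $T$ by the images $Y(F_d\cS)$.

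For a bounded $d$-cell $P$, let $[P]\in F_d\cS$ be the sum of all integral weightings in $P$, and put $Y(P)=Y([P])$. Apart from orientation signs, these are the partitioning operator and the correlator of \cite{K2}, restricted to $P$. Modulo $F_{d-1}$, the element $[P]$ is additive under subdivision.

\begin{prop}\label{graded}
Let $P$ and $Q$ be bounded cells of dimensions $d$ and $e$. Then
\[
[P]\circ_i[Q]\equiv\sum[R]\pmod{F_{d+e-1}\cS},
\]
with the same cells $R$ as in \eqref{compose}.
\end{prop}

\begin{proof}
The left side has one term for each integral point of the cone over $P\times Q$. Points outside $U$ give terms that do not fill. Points in pieces of lower dimension, and all points of $U$ in the doubly twisted case, give terms in a locally finite union of polytopes of dimension less than $d+e$. By Lemma \ref{pieces}, the integral points of an open piece correspond bijectively to those of its image $R$.
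\end{proof}

\subsection{Proof of Theorem \ref{A}}
Parts (1) and (2) were proved above. Applying $Y$ to Proposition \ref{graded} and using \eqref{strands} gives (3). This extends to locally finite sums of cells by linearity, and compatibility with renumbering the boundary circles is built into the definitions. Both \eqref{strands} and its consequence (3) are identities of the kind covered by Lemma \ref{lift}, which gives (4). \qed

\section{Concluding remarks}\label{remarks}

The ribbon graph cells $\dot\alpha$ used in \cite{K2} are cells in our sense, but in general they are not bounded. Lemma \ref{pieces} applies to them all the same. Suppose that $\alpha$ or $\beta$ has no arc with both ends on the seam. Then each leaf crosses the seam at most twice, so there are finitely many pieces. In this case \eqref{compose} is a finite sum, and the proof of Proposition \ref{graded} gives the corresponding formula for the undivided cells. Without this hypothesis the sum can diverge.

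\begin{prop}\label{diverge}
Suppose that the filling families $\alpha$ and $\beta$ each have an arc with both ends on the seam, and that $\beta$ is twisted there while $\alpha$ is not. Then infinitely many open pieces of $\dot\alpha\times\dot\beta$ map onto one and the same cell $\dot\gamma$.
\end{prop}

\begin{proof}
Since $\beta$ is twisted, $y_\theta$ stays in $\dot\beta$ for small $\theta$. By Lemmas \ref{dense} and \ref{pieces}, the open pieces are dense in $\dot\alpha\times\dot\beta$.

Consider the ratio of the seam length to the total weight of the composite. On each piece it is bounded by the largest number of times an arc of the composite crosses the seam. On $\dot\alpha\times\dot\beta$ it is unbounded, because the weights of the two returning arcs can be increased together. So there are infinitely many open pieces. But the glued surface carries only finitely many arc families up to homeomorphism.
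\end{proof}

For an example, let $\alpha$ be the family on a pair of pants with one arc from the seam to each of the other two circles, and one arc from the seam to itself separating them. Obtain $\beta$ from $\alpha$ by doubling an arc and placing the base point of the seam between the two copies.

Then $[\dot\alpha]\circ_i[\dot\beta]$ contains each integral weighting of $\gamma$ infinitely often, and for $A=k$ each occurrence contributes a non-zero term. These terms have top degree, contain no closed loops and are not doubly twisted. So neither the gluing rules of \cite{K2} nor the passage to the associated graded removes them. Bounding the ratios of the boundary lengths is what makes the sums finite. By Lemma \ref{homology}, the resulting model still computes the cohomology of moduli space.

\end{document}
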